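\documentclass[12pt]{amsart}

\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{external}[theorem]{External input}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\bI}{\mathbf I}

\title[Pair correlation of $\alpha n^\theta$]
{Poissonian pair correlation of $\alpha n^\theta$ for $\theta<4/9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that $\alpha n^\theta$ modulo one has Poissonian pair correlation,
with a power saving, for every $\alpha\neq0$ and every $0<\theta<4/9$. This
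extends the range $\theta<43/117$ of Radziwi\l\l{} and Shubin. The problem is
reduced to counting integer points near a family of convex plane curves. Each
short arc of these curves determines an affine lattice, and the count on the
arc is controlled by a weighted twelfth moment over the space of such lattices.
We prove the moment bound by iterating decoupling for the twisted cubic.
\end{abstract}
\maketitle

\section{Introduction}
Let $\|x\|$ be the distance from $x$ to the nearest integer. For
$\alpha\neq0$ and $0<\theta<1$, put
\[
 R_N(s)=\frac1N\#\Bigl\{(m,n):1\leq m,n\leq N,\ m\neq n,\
 \|\alpha m^\theta-\alpha n^\theta\|\leq\frac sN\Bigr\}.
\]
The sequence $\alpha n^\theta$ has \emph{Poissonian pair correlation} if
$R_N(s)\to2s$ for every $s>0$. This is the almost sure behaviour of independent
uniform points on the circle.

\begin{theorem}[Pair correlation]\label{main}
Let $0<\theta<4/9$. There is $c=c(\theta)>0$ such that, for every real
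$\alpha\neq0$ and every $s>0$,
\[
 R_N(s)=2s+O_{\alpha,\theta,s}(N^{-c}).
\]
\end{theorem}

The theorem is unconditional, and it has no exceptional values of $\alpha$ or
of $\theta$ in the stated range. Poissonian pair correlation is expected for
every $\theta\in(0,1)$ other than $1/2$. We do not prove that full statement.

A pair counted by $R_N(s)$ is an integer point close to one of the curves
$\alpha y^\theta-\alpha x^\theta=j$, $j\in\Z$. There are about $N^\theta$
relevant curves, and each should account for about $N^{1-\theta}$ pairs. Van
der Corput's estimate has error $O(N^{2/3})$ on a typical curve, which suffices
for $\theta<1/3$. Our counting theorem replaces $N^{2/3}$ by
$N^{3/5-\theta/10}$ on average over the curves. This is smaller than
$N^{1-\theta}$ exactly when $\theta<4/9$.

\subsection{History}
Rudnick and Sarnak \cite{RS} proved Poissonian pair correlation of
$\alpha n^d$, for integers $d\geq2$ and almost every $\alpha$. The
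corresponding results for real exponents are due to Aistleitner, El-Baz, and
Munsch \cite{AEM} when $\theta>1$, and to Rudnick and Technau \cite{RT} when
$\theta<1$. These theorems do not apply to a prescribed $\alpha$.

The exponent $1/2$ is special. Elkies and McMullen \cite{EM} found that the
gaps of $\sqrt n$ modulo one are not exponentially distributed. El-Baz,
Marklof, and Vinogradov \cite{EMV} showed that its pair correlation is
nevertheless Poissonian once the squares are removed.

Lutsko, Sourmelidis, and Technau \cite{LST} treated every $\alpha>0$ for
$\theta<14/41=0.341\ldots$, and Lutsko and Technau \cite{LT} obtained higher
correlations for smaller exponents. Radziwi\l\l{} and Shubin \cite{RaS}
extended the range for pair correlation to $\theta<43/117=0.367\ldots$. To our
knowledge this was the widest range available.

\subsection{The ingredients of the proof}
We cut the curves into short arcs and send each arc close to one fixed parabola
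by an affine map. The integer lattice is sent to a point in the space of affine
lattices. We then need a mean value estimate on that space, and a bound for how
often different arcs give nearly the same lattice. This division into two
problems comes from the method of Bombieri and Iwaniec \cite{BI}, as developed
by Iwaniec and Mozzochi \cite{IM} and Huxley \cite{Hux}. Decoupling was brought
into that method by Bourgain \cite{Bou}; see also Li and Yang \cite{LY}. Our
arcs are long enough for the second problem to be elementary.

The mean value estimate rests on the decoupling theorem of Bourgain, Demeter,
and Guth \cite{BDG}. A small area-preserving affine map changes the height of a
point above the parabola by approximately a cubic polynomial. Such maps
preserve the measure on the space of lattices, so decoupling for the twisted
cubic can be applied afresh at every scale. Iterating decoupling after
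linearization is a technique of Pramanik and Seeger \cite{PS}. Our weight plays
the part of the multiplicity in the refined decoupling of \cite{GIOW}. For an
earlier use of local estimates of this kind, scale by scale, on a homogeneous
space, see Lindenstrauss, Mohammadi, and Wang \cite{LMW}.

Section~\ref{curves} states the counting theorem, and Section~\ref{prelim}
lists the three results that we quote. Sections~\ref{moment}--\ref{spacing}
prove the moment bound, an estimate for its weight, and the bound for
coincidences. They are combined in Section~\ref{counting}.
Theorem~\ref{main} is deduced in Section~\ref{deduction}.

\section{Families of curves and their osculating parabolas}\label{curves}
We write $U\ll V$ for $|U|\leq CV$, and $U\asymp V$ when $U\ll V\ll U$. The
Fourier transform is $\widehat f(\nu)=\int f(z)e^{-2\pi i\nu\cdot z}\,dz$.
A constant $C_0\geq2$ is fixed, and implied constants may depend on it.

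\subsection{The counting problem}
Let $X\geq2$ and $X^{-1/2}\leq S\leq X$, and put
\[
 A=X^2S,\qquad \sigma=\max(S,S^{-1}),\qquad
 \Lambda_0=X^{-1}\Z\times(XS)^{-1}\Z.
\]
Thus $\Lambda_0$ has covolume $1/A$, and $X^{3/2}\leq A\leq X^3$. For
$1\leq j\leq J$, let $G_j\in C^4[\frac12,3]$ and $b_j\in C^2[\frac12,3]$
satisfy
\begin{equation}\label{H1}
 C_0^{-1}\leq|G_j'|,\,G_j'',\,b_j\leq C_0,\qquad
 |G_j'''|,\,|G_j^{(4)}|,\,|b_j'|,\,|b_j''|\leq C_0.
\end{equation}
We also require that the curves have different curvatures at points of equal
slope:
\begin{equation}\label{H2}
 G_j'(\xi)=G_{j'}'(\xi')\quad\Longrightarrow\quad
 |G_j''(\xi)-G_{j'}''(\xi')|\geq\frac{|j-j'|}{C_0J}.
\end{equation}
For $E>0$ and a family $\bI=(I_j)$ of intervals, possibly empty, define
\begin{gather*}
 \cN(\bI,E)=\sum_{j=1}^J\#\Bigl\{(\xi,\zeta)\in\Lambda_0:\xi\in I_j,\
 |\zeta-G_j(\xi)|\leq\frac{E\,b_j(\xi)}A\Bigr\},\\
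 B(\bI)=\sum_{j=1}^J\int_{I_j}b_j(\xi)\,d\xi.
\end{gather*}
The expected value of $\cN(\bI,E)$ is $2EB(\bI)$.

\begin{theorem}[Lattice points near a family of curves]\label{count}
Assume \eqref{H1} and \eqref{H2}, and put
\begin{equation}\label{Estar}
 E_*=\sigma^{1/6}\bigl(A^{3/10}J^{-1/10}+A^{5/19}\bigr)+(X/S)^{1/2}.
\end{equation}
For every $\eta>0$ there is $c=c(\eta)>0$ such that, for all intervals
$I_j\subset[1,2]$ and all $0<E\leq X$,
\[
 \cN(\bI,E)=2EB(\bI)+O_\eta\bigl(X^{-c}JE+X^\eta JE_*\bigr).
\]
\end{theorem}

When $J=S=1$ we have $E_*\asymp X^{3/5}$. This is the exponent in
Swinnerton-Dyer's upper bound for lattice points on a convex curve \cite{SD}.

\subsection{Osculating coordinates}\label{osculating}
Let $0<\rho\leq1$, and let $\delta>0$ be small in terms of $C_0$. A
\emph{marked point} is a pair $i=(j,\xi_0)$ with
$\xi_0\in[\frac34,\frac94]$. For such a pair put
\[
 p=G_j'(\xi_0),\qquad \lambda=\bigl(G_j''(\xi_0)/2\bigr)^{1/3},\qquad
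 \gamma=\frac{G_j'''(\xi_0)}{12\lambda^6}.
\]
For a point $(\xi,\zeta)$, write
\[
 h=\xi-\xi_0,\qquad k=\zeta-G_j(\xi_0)-ph,\qquad r=\zeta-G_j(\xi),
\]
and define
\begin{equation}\label{Phi}
 \Phi_i(\xi,\zeta)=
 \Bigl(\frac{\lambda(h+\gamma k)}{\delta},\frac{k}{\lambda\delta^2}\Bigr).
\end{equation}
This affine map has determinant $\delta^{-3}$.

Let $\mathcal G=\mathrm{SL}_2(\R)\ltimes\R^2$ act on the plane by affine maps,
and fix a Haar measure on it. The maps
\begin{equation}\label{flow}
 (u,v)\longmapsto(u+t,\ v+2tu+t^2)
\end{equation}
lie in $\mathcal G$ and preserve $v-u^2$. Let $\Omega$ be the set of
$\omega\in\mathcal G$ whose six coefficients are within $\delta^2$ of those of
\eqref{flow} for some $|t|\leq\rho$. All coefficients except the lower right
matrix entry serve as coordinates near these maps, so
\begin{equation}\label{Omega}
 |\Omega|\gg\rho\delta^8.
\end{equation}

\begin{lemma}\label{frame}
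Let $\omega\in\Omega$ and $(u,v)=\omega\Phi_i(\xi,\zeta)$. Then
$|u|+|v|\ll1$ if and only if $h\ll\delta$ and $r\ll\delta^2$. In that case
\begin{equation}\label{frameeq}
 u=\frac{\lambda h}\delta+O(\rho+\delta),\qquad
 \lambda\delta^2(v-u^2)=(1+O(\delta))r+O(\delta^4).
\end{equation}
Two such points satisfy $|\xi-\xi'|\ll\delta|u-u'|+|r|+|r'|+\delta^3$.
\end{lemma}

\begin{proof}
First let $\omega$ be the identity. By \eqref{Phi}, the point $(u,v)$ is
bounded exactly when $h\ll\delta$ and $k\ll\delta^2$. Taylor's formula gives
\[
 k=r+\lambda^3h^2+2\gamma\lambda^6h^3+O(h^4).
\]
This proves the equivalence. It also gives
\[
 \lambda\delta^2(v-u^2)=k-\lambda^3(h+\gamma k)^2
 =(1-2\gamma\lambda^3h)r+O(\delta^4).
\]
The formula for $u$ is immediate from \eqref{Phi}. The last assertion follows
from \eqref{Phi} and $k-k'=r-r'+O(\delta|h-h'|)$.

On a bounded set, a general $\omega\in\Omega$ changes $u$ by
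$O(\rho+\delta^2)$, and changes $v-u^2$ and $u-u'$ by $O(\delta^2)$. These
changes are within the stated errors.
\end{proof}

\section{Preliminaries and quoted results}\label{prelim}

\subsection{Decoupling for the twisted cubic}
Put $\Gamma(U)=(U,U^2,U^3)$.

\begin{external}[Bourgain--Demeter--Guth]\label{bdg}
Divide $[0,1]$ into $K$ equal intervals $I$. Suppose that each $f_I$ is a
Schwartz function on $\R^3$ whose Fourier support lies within $O(K^{-3})$ of
$\Gamma(I)$. Then, for every $\varepsilon'>0$,
\[
 \Bigl\|\sum_If_I\Bigr\|_{12}\ll_{\varepsilon'}
 K^{\varepsilon'}\Bigl(\sum_I\|f_I\|_{12}^2\Bigr)^{1/2}.
\]
\end{external}

This is the cubic case of the theorem of \cite{BDG}, in the formulation used in
\cite{GLYZ}. By dilation it remains true if all the Fourier supports are
multiplied by the same nonzero real number.

\subsection{Random affine lattices}
Let $\cX(A_1)$ be the space of translates of plane lattices of covolume
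$1/A_1$. It is a homogeneous space of $\mathcal G$, and we write $d\Lambda$ for
its invariant probability measure. The stabilizer of a point has covolume
$c_{\mathcal G}/A_1$ in $\mathcal G$, where $c_{\mathcal G}$ is a constant.
Hence, for $\Lambda_1\in\cX(A_1)$ and Borel $\Psi\geq0$,
\begin{equation}\label{unfold}
 \int_\Omega\Psi(\omega\Lambda_1)\,d\omega
 =\frac{c_{\mathcal G}}{A_1}\int_{\cX(A_1)}\Psi(\Lambda)\,
 \#\{\omega\in\Omega:\omega\Lambda_1=\Lambda\}\,d\Lambda.
\end{equation}

\begin{external}[Siegel \cite{Sie}]
If $f\geq0$ is integrable on $\R^2$, then the sum of $f$ over the nonzero
vectors of a Haar-random lattice of covolume $1/A_1$ has mean $A_1\int f$.
\end{external}

Let $\cR$ be a bounded Borel set. Averaging $\#(\Lambda\cap\cR)^2$ over the
translates of one lattice gives $A_1\sum_{\mathbf k}|\cR\cap(\cR+\mathbf k)|$,
where $\mathbf k$ runs through that lattice. Siegel's formula therefore yields
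\begin{equation}\label{second}
 \int_{\cX(A_1)}\#(\Lambda\cap\cR)^2\,d\Lambda=A_1|\cR|+(A_1|\cR|)^2.
\end{equation}

\subsection{Van der Corput's estimate}
Write $\langle x\rangle=x-\lfloor x\rfloor-\frac12$.

\begin{external}[Van der Corput \cite{vdC}]
If $0<\kappa\leq1$ and $|f''|\asymp\kappa$ on an interval $I$, then
\[
 \sum_{n\in I\cap\Z}\langle f(n)\rangle\ll|I|\kappa^{1/3}+\kappa^{-1/2}.
\]
\end{external}

From now on $\kappa=S/X$. For $I_j\subset[\frac12,3]$ and $0<E\leq X^{5/4}$ we
obtain
\begin{equation}\label{classical}
 \cN(\bI,E)=2EB(\bI)+O\bigl(J(A^{1/3}+(X/S)^{1/2}+E/X)\bigr).
\end{equation}
To see this we may assume that $X$ is large. Since $E/A\leq X^{-1/4}$, the
functions $f_\pm(x)=XS\,(G_j\pm Eb_j/A)(x/X)$ satisfy $f_\pm''\asymp\kappa$.
The number of integers in $[f_-,f_+]$ is
$f_+-f_--\langle f_+\rangle-\langle-f_-\rangle$. Sum this over the integers
$x\in XI_j$, and note that $f_+-f_-$ has sum $2E\int_{I_j}b_j+O(E/X)$.

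\section{A twelfth moment on the space of lattices}\label{moment}
Let $K$ be a large integer and put $L=K^6$. A function $\psi$ on $\R$ is a
\emph{profile} if $\widehat\psi$ is supported in $[\nu-K^{-5},\nu+K^{-5}]$ for
some real $\nu$ with $|\nu|\geq K^{-2}/2$, and
\begin{equation}\label{profile}
 \psi'(z)\ll K^8,\qquad \psi(z)\ll_d(1+|z|/K^5)^{-d}\quad(d\geq0).
\end{equation}
Let $w\in C^1(\R)$ be supported in $[0,1]$, with $w,w'\ll1$. Given $T\geq1$,
attach to a point $(u,v)$ the height $z=T(v-u^2)$, and set
\begin{equation}\label{Fdef}
 F(\Lambda)=\sum_{(u,v)\in\Lambda,\ |z|\leq L}w(u)\psi(z).
\end{equation}
Let $\mu(\Lambda)$ be the number of ordered pairs of points of $\Lambda$, equal
points allowed, such that
\begin{equation}\label{mudef}
 |u|,|u'|\leq2,\qquad|z|,|z'|\leq K^7,\qquad|u-u'|\leq K^{22}T^{-1/2}.
\end{equation}
In each quotient below the numerator vanishes whenever the denominator does,
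and the quotient is then taken to be zero.

\begin{proposition}[Weighted twelfth moment]\label{twelfth}
Fix $B_0$. If $K$ is large in terms of $B_0$ and $K^{42}\leq T\leq K^{B_0}$,
then for every $A_1>0$,
\[
 \int_{\cX(A_1)}\frac{|F|^{12}}{\mu^5}\,d\Lambda
 \ll_{B_0}K^{46}\Bigl(\frac{A_1}T+\frac{A_1^2}{T^{5/2}}\Bigr).
\]
\end{proposition}

\begin{proof}
Write $Q=A_1T^{-1}+A_1^2T^{-5/2}$. Let $m$ be the largest integer with
$TK^{-2m}\geq K^{40}$. Then $1\leq m\leq B_0$ and $K^{-m}<K^{21}T^{-1/2}$. Let
$\mathcal I_n$ be the partition of $[0,1)$ into half-open intervals of length
$K^{-n}$. For $P\in\mathcal I_m$ and $0\leq l\leq2m$, put
\[
 \cR_P^{l}=\{(u,v):\operatorname{dist}(u,P)\leq lK^{-m},\ |z|\leq(l+1)L\}.
\]
For $I\in\mathcal I_n$, let $F_I$ be the part of \eqref{Fdef} with $u\in I$,
and put
\[
 \mu_{I,l}(\Lambda)=\sum_{P\subset I}\#(\Lambda\cap\cR_P^l)^2,\qquad
 M_n=\sum_{I\in\mathcal I_n}\int\frac{|F_I|^{12}}{\mu_{I,2(m-n)}^5}\,d\Lambda.
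\]
Each $\cR_P^l$ has area $O(K^{-m}L/T)$, so \eqref{second} gives
\begin{equation}\label{meanweight}
 \sum_{I\in\mathcal I_n}\int\mu_{I,l}\,d\Lambda\ll K^{33}Q.
\end{equation}
Since $|F_P|^2\ll\mu_{P,0}$, it follows that $M_m\ll K^{33}Q$. Also
$\mu_{[0,1),2m}\ll\mu$, so the integral in the proposition is $O(M_0)$. It is
therefore enough to prove
\begin{equation}\label{step}
 M_n\ll K^{1/B_0}M_{n+1}+K^{45}Q\qquad(0\leq n<m).
\end{equation}

\emph{The perturbation.} Fix $I=[u_0,u_0+K^{-n})\in\mathcal I_n$. Use the
affine coordinates
\[
 U=K^n(u-u_0),\qquad V=K^{2n}(v-2u_0u+u_0^2).
\]
Then $z=T'(V-U^2)$, where $T'=TK^{-2n}\geq K^{42}$. For $t\in\R^3$ with
$|t|_\infty\leq L/100$, define $g_t\in\mathcal G$ in these coordinates by
\begin{gather*}
 g_t(U,V)=\Bigl((1+a_2)U+a_3V+a_1,\ \frac V{1+a_2}\Bigr),\\
 (a_1,a_2,a_3)=-\frac1{T'}\Bigl(\frac{t_1}2,\frac{t_2}3,\frac{t_3}2\Bigr).
\end{gather*}
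On $\cR_P^l$, with $P\subset I$, we have $|U|\leq2$ and $V=U^2+O(L/T')$. There
$g_t$ changes $V-U^2$ by $-2a_1U-3a_2U^2-2a_3U^3+O(L^2/T'^2)$. The coordinates
$U_t,z_t$ of the image point thus satisfy
\begin{equation}\label{linear}
 U_t=U+O(L/T'),\qquad z_t=z+t\cdot\Gamma(U)+O(L^2/T').
\end{equation}
The inverse of $g_t$ satisfies the same estimates with $-t$ in place of $t$.
Both maps change $z$ by at most $L/4$. They change $u$ by $O(LK^n/T)$, which is
less than $K^{-m}$. Hence $g_t^{\pm1}\cR_P^l\subset\cR_P^{l+1}$ for $l<2m$.

Now take $l=2(m-n)-1$. Let $I'$ denote the $K$ intervals of
$\mathcal I_{n+1}$ contained in $I$. The inclusions give
\begin{equation}\label{nest}
 \mu_{I',l-1}(g_t\Lambda)\leq\mu_{I',l}(\Lambda),\qquad
 \mu_{I,l}(\Lambda)\leq\mu_{I,l+1}(g_t\Lambda).
\end{equation}

\emph{Linearization.} Fix $\Lambda$, write $\mathfrak m=\mu_{I,l}(\Lambda)$,
and set
\[
 f_{I'}(t)=\sum_{(u,v)\in\Lambda,\ u\in I',\ |z|\leq L}
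 w(u)\psi(z+t\cdot\Gamma(U)).
\]
We claim that
\begin{equation}\label{compare}
 F_{I'}(g_t\Lambda)=f_{I'}(t)+O(\mathfrak m^{1/2})
 \qquad(|t|_\infty\leq L/100).
\end{equation}
Only points of $\Lambda$ in $\bigcup_{P\subset I}\cR_P^1$ contribute to either
sum. There are at most $T'^{1/2}$ intervals $P\subset I$. By Cauchy--Schwarz,
the number of these points is at most $T'^{1/4}\mathfrak m^{1/2}$.

A point which $g_t$ carries across an endpoint of $I'$ lies in one of two sets
$\cR_P^1$. Such points contribute $O(\mathfrak m^{1/2})$ in total. If exactly
one of $|z|$ and $|z_t|$ is at most $L$, then $\psi$ is evaluated at a number
of modulus at least $L/2$. By \eqref{profile} its value is $O(K^{-B_0})$. For
every remaining point, \eqref{linear} shows that the two summands differ by
$O(K^{20}/T')$. The last two bounds are $O(T'^{-1/4})$, which proves
\eqref{compare}.

\emph{Decoupling.} Choose a Schwartz function $\Theta$ on $\R^3$ with compact
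Fourier support and $|\Theta|\geq1$ on the unit cube. The Fourier support of
$\Theta(t/K^5)f_{I'}(t)$ lies within $O(K^{-5})$ of $\nu\Gamma(U)$, where $U$
runs through the interval of length $1/K$ corresponding to $I'$. Since
$|\nu|\gg K^{-2}$, External input~\ref{bdg} applies. We use it with
$\varepsilon'=1/(12B_0)$.

Let $\beta$ be the measure $K^{-15}|\Theta(t/K^5)|^{12}\,dt$ restricted to
$|t|_\infty\leq L/100$. Its mass is comparable to one. The omitted region has
mass $O(K^{-3B_0})$, and $f_{I'}\ll T^{1/4}\mathfrak m^{1/2}$ everywhere. So
omitting it changes each $L^{12}$ norm by $O(\mathfrak m^{1/2})$. Together with
\eqref{compare}, decoupling gives
\begin{equation}\label{local}
 \|F_I(g_t\Lambda)\|_{L^{12}(\beta)}
 \ll K^{\varepsilon'}\Bigl(\sum_{I'}x_{I'}^2\Bigr)^{1/2}+K\mathfrak m^{1/2},
 \qquad x_{I'}=\|F_{I'}(g_t\Lambda)\|_{L^{12}(\beta)}.
\end{equation}
The numbers $\mu_{I',l}(\Lambda)$ add up to $\mathfrak m$. By H\"older's
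inequality,
\[
 \Bigl(\sum_{I'}x_{I'}^2\Bigr)^6
 \leq\mathfrak m^5\sum_{I'}\frac{x_{I'}^{12}}{\mu_{I',l}(\Lambda)^5}.
\]
Raise \eqref{local} to the twelfth power, divide by $\mathfrak m^5$, and use
\eqref{nest}. This yields
\[
 \int\frac{|F_I(g_t\Lambda)|^{12}}{\mu_{I,l+1}(g_t\Lambda)^5}\,d\beta(t)
 \ll K^{1/B_0}\sum_{I'}
 \int\frac{|F_{I'}(g_t\Lambda)|^{12}}{\mu_{I',l-1}(g_t\Lambda)^5}\,d\beta(t)
 +K^{12}\mu_{I,l}(\Lambda).
\]
The inequality also holds when $\mathfrak m=0$, since its left side then
vanishes. Integrate over $\Lambda$, using that each $g_t$ preserves $d\Lambda$.
Summing over $I$ and applying \eqref{meanweight} proves \eqref{step}.
\end{proof}

\section{Close pairs near a curve}\label{pairs}
The weight $\mu$ can be large when many points lie on one lattice line. The
next lemma bounds this effect along a whole curve.

\begin{lemma}[Close pairs]\label{pairlemma}
Let $f(x)=XS\,G_j(x/X)$, let $0<D\leq XS$, and put $\ell=(D/\kappa)^{1/2}$. The
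number of pairs $(x,y),(x',y')\in\Z^2$ with $x,x'\in[X/2,3X]$ and
\[
 0<x'-x\leq\ell,\qquad|y-f(x)|\leq D,\qquad|y'-f(x')|\leq D
\]
is $O\bigl(XD(1+D/S)(1+D\ell)\log^2X\bigr)$.
\end{lemma}

\begin{proof}
We have $|f'|\asymp S$ and $f''\asymp\kappa$. A pair lies on a line
$y=(ax+n)/q$, where $a,n,q$ are integers, $\gcd(a,q)=1$, and
$1\leq q\leq x'-x$. The mean value theorem gives $a\ll qS+D$. Since
$\kappa\ell^2=D$, the whole segment joining the pair lies in a strip
$|y-f(x)|\leq CD$. An interval of length $\ell'$ contains the abscissas of at
most $(\ell'/q)^2$ pairs on a given line.

Fix $a/q$. Put $\varphi(x)=f(x)-ax/q$, and let $\varphi_0$ be its minimum on
$[X/2,3X]$. Convexity gives $|\varphi'|^2\gg\kappa(\varphi-\varphi_0)$. Hence
the set where $|\varphi-n/q|\leq CD$ consists of at most two intervals, each of
length
\[
 \ll D\kappa^{-1/2}\bigl(D+|n/q-\varphi_0|\bigr)^{-1/2}.
\]
Only $X^{O(1)}$ values of $n$ occur. The number of pairs of slope $a/q$ is
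therefore
\[
 \ll\frac{D^2}{\kappa q^2}\sum_n\frac1{D+|n/q-\varphi_0|}
 \ll\frac D{\kappa q^2}(1+qD\log X).
\]
For each $q\leq\min(\ell,3X)$ there are $O(qS+D)$ nonzero values of $a$. Since
$S/\kappa=X$, summing over them gives the stated bound.

If $a=0$, then $q=1$. There are $O(XS)$ relevant horizontal lines, and each
meets the strip in an interval of length $O(D/S)$. They contribute
$O(XD^2/S)$.
\end{proof}

\section{From arcs to random lattices}\label{spacing}
Let $I_j\subset[\frac34,\frac94]$. Give the triples $(j,\xi_0,\omega)$, with
$\xi_0\in I_j$ and $\omega\in\Omega$, the measure $\pi$ which is counting
measure in $j$ times $d\xi_0\,d\omega/|\Omega|$. Its mass is $O(J)$. With
$i=(j,\xi_0)$, each triple determines the affine lattice
$\omega\Phi_i\Lambda_0\in\cX(A\delta^3)$.

\begin{lemma}[Coincidences]\label{overlap}
For every Borel function $\Psi\geq0$ on $\cX(A\delta^3)$,
\[
 \int\Psi(\omega\Phi_i\Lambda_0)\,d\pi
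 \ll\frac{\sigma(1+J\delta^2)(1+X\delta^3)(1+XS\delta^4)}{\rho A\delta^{10}}
 \int\Psi\,d\Lambda.
\]
\end{lemma}

\begin{proof}
By \eqref{Omega} and \eqref{unfold}, it suffices to show that each fixed
$\Lambda$ satisfies
\begin{equation}\label{mult}
 \sum_j\int_{I_j}\#\{\omega\in\Omega:\omega\Phi_i\Lambda_0=\Lambda\}\,d\xi_0
 \ll\sigma\delta(1+J\delta^2)(1+X\delta^3)(1+XS\delta^4).
\end{equation}
Define two linear forms on $\R^2$ by
\[
 e_1(\xi,\zeta)=\lambda\bigl(\xi+\gamma(\zeta-p\xi)\bigr),\qquad
 e_2(\xi,\zeta)=(\zeta-p\xi)/\lambda.
\]
Write the linear part of $\omega\Phi_i$ as $(m_1/\delta,m_2/\delta^2)$. The
definition of $\Omega$ gives
\begin{equation}\label{rows}
 m_1=(1+O(\delta^2))e_1+O(\delta)e_2,\qquad
 m_2=O(\delta)e_1+(1+O(\delta^2))e_2.
\end{equation}
The matrix $\mathbf m$ with rows $m_1,m_2$ is bounded and has determinant one.

We first count the possible $\mathbf m$. The lattice $\mathbf m\Lambda_0$ is
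determined by $\Lambda$. So two possible matrices differ by a bounded
automorphism of $\Lambda_0$. In the standard basis of $\Lambda_0$, this is an
integer matrix with diagonal entries $O(1)$ and off-diagonal entries $O(S)$ and
$O(1/S)$. There are therefore $O(\sigma)$ choices of $\mathbf m$.

Fix $\mathbf m$, and let $p_*$ be the solution of $m_2(1,p_*)=0$. By
\eqref{rows}, $G_j'(\xi_0)=p_*+O(\delta)$. Hence $G_j'(\xi_*)=p_*$ at a unique
point $\xi_*=\xi_0+h_*$, and $h_*\ll\delta$. For each $j$, this confines
$\xi_0$ to an interval of length $O(\delta)$. Moreover
$p_*-p=2\lambda^3h_*+O(\delta^2)$ and
$G_j''(\xi_*)/2=\lambda^3+6\gamma\lambda^6h_*+O(\delta^2)$. Consequently
\[
 m_1(1,p_*)=\lambda(1+2\gamma\lambda^3h_*)+O(\delta^2)
 =\bigl(G_j''(\xi_*)/2\bigr)^{1/3}+O(\delta^2).
\]
Thus $\mathbf m$ determines $G_j''$, at the point of slope $p_*$, to within
$O(\delta^2)$. By \eqref{H2}, only $O(1+J\delta^2)$ indices $j$ are possible.

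Finally fix $\mathbf m$ and $i$. The linear part of $\omega$ is then known. It
determines the parameter $t$ in \eqref{flow}, and hence the translation part of
$\omega$, to within $O(\delta^2)$. Two choices of $\omega$ with the same image
$\Lambda$ differ by a translation
$(m_1(\mathbf k)/\delta,m_2(\mathbf k)/\delta^2)$ with
$\mathbf k=(k_1,k_2)\in\Lambda_0$. So $m_1(\mathbf k)\ll\delta^3$ and
$m_2(\mathbf k)\ll\delta^4$. By \eqref{rows}, $k_1\ll\delta^3$ and
$k_2-pk_1\ll\delta^4$. There are $O((1+X\delta^3)(1+XS\delta^4))$ such vectors.
This proves \eqref{mult}.
\end{proof}

\section{Proof of the counting theorem}\label{counting}
We may assume that $\eta\leq1/10$ and, by \eqref{classical}, that $X$ is large.
Put
\[
 K=\lceil X^\varepsilon\rceil,\qquad L=K^6,\qquad E_1=X^\eta E_*,
\]
where $0<\varepsilon\leq\eta/1000$ will be fixed at the end. Note that
$1\leq E_1\leq X^{5/4}$. In this section implied constants may depend on
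$\varepsilon$, but an exponent $C$ in $K^C$ is always an absolute constant.

\subsection{Induction on the width}
Let $\mathcal K_n=[1-2^{-n-2},2+2^{-n-2}]$. We prove by induction on $n$ that
\begin{equation}\label{hyp}
 \cN(\bI,E)=2EB(\bI)+O_n(K^{-1}JE)
\end{equation}
whenever every $I_j\subset\mathcal K_n$ and
\[
 \max(E_1,K^{1-n}A^{1/3})\leq E\leq X^{5/4}.
\]
Taking $n=1+\lceil1/\varepsilon\rceil$ gives the theorem for $E\geq E_1$. For
$E<E_1$ it then follows from $\cN(\bI,E)\leq\cN(\bI,E_1)\ll JE_1$.

The case $n=0$ follows from \eqref{classical}. Assume the assertion for $n$,
and let $\bI,E$ be admissible for $n+1$. By the case $n=0$ we may suppose that
\begin{equation}\label{thin}
 E\leq KA^{1/3}.
\end{equation}
The induction hypothesis then applies to each width $aE$ with
$K\leq a\leq K^8$. Put
\[
 H=A/E,\qquad\rho=K^{-40},\qquad\delta=(\rho/H)^{1/4}.
\]
We have $X/K\leq H\leq X^3$ and $\delta\leq\rho$. Every abscissa occurring
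below is within $O(\delta)$ of $\mathcal K_{n+1}$, and so lies in
$\mathcal K_n$.

Fix a smooth $w_0\geq0$ of integral one, supported in $[0,C_0^{-1}]$. Set
\begin{gather*}
 W_j(\xi)=\frac1\delta\int_{I_j}w_0\Bigl(\frac{\xi-\xi_0}\delta\Bigr)d\xi_0,
 \qquad z_j=\frac{H(\zeta-G_j(\xi))}{b_j(\xi)},\\
 \Sigma(\varphi)=\sum_j\sum_{(\xi,\zeta)\in\Lambda_0,\ |z_j|\leq L}
 W_j(\xi)\varphi(z_j).
\end{gather*}
Moving an endpoint of $I_j$ by $\delta$ makes $W_j$ a majorant or a minorant of
the original indicator function. This changes $B(\bI)$ by $O(\delta J)$. It is
therefore enough to prove, for the modified intervals, that
\begin{equation}\label{goal}
 \Sigma(\chi)=2EB(\bI)+O(K^{-1}JE).
\end{equation}
Here $\chi$ is an even majorant or minorant of $\1_{[-1,1]}$, with values in
$[0,1]$, support in $[-2,2]$, Lipschitz constant $K$, and integral
$2+O(K^{-1})$.

\subsection{Separation of frequencies}
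Let $\phi$ be a real even Schwartz function with $\widehat\phi=1$ on $[-1,1]$
and $\widehat\phi=0$ outside $[-2,2]$. Write $\phi_a(z)=a^{-1}\phi(z/a)$, and
decompose
\[
 \chi=\chi_0+\chi_1+\chi_2,\qquad
 \chi_0=\chi*\phi_{K^2},\qquad\chi_2=\chi-\chi*\phi_{K^{-8}}.
\]
The quantity $Z(a)=\Sigma(\1_{[-a,a]})$ is an average of counts
$\cN(\bI',aE)$, where the intervals are shifted by at most $\delta$. By the
induction hypothesis and monotonicity,
\begin{equation}\label{Z}
 Z(a)-2aEB(\bI)\ll
 \begin{cases}K^{-1}aJE,&K\leq a\leq L,\\ KJE,&0\leq a\leq K.\end{cases}
\end{equation}
Since $\chi_2\ll K^{-7}$, this gives $\Sigma(\chi_2)\ll K^{-1}JE$. Next,
\[
 \Sigma(\chi_0)=\chi_0(L)Z(L)-\int_0^L\chi_0'(a)Z(a)\,da,
\]
and $|\chi_0(a)|+K^2|\chi_0'(a)|\ll K^{-2}(1+a/K^2)^{-10}$. Inserting
\eqref{Z}, we find
\[
 \Sigma(\chi_0)=EB(\bI)\int_{-L}^L\chi_0+O(K^{-1}JE)
 =2EB(\bI)+O(K^{-1}JE).
\]

The function $\widehat\chi_1$ is supported in $K^{-2}\leq|\nu|\leq2K^8$, and
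its derivative of order $d$ is $O_d(K^{2d})$. A smooth partition of unity at
scale $K^{-5}$ therefore writes $\chi_1$ as a sum of $O(K^{13})$ profiles. To
prove \eqref{goal}, it remains to show that each profile satisfies
\begin{equation}\label{goal2}
 \Sigma(\psi)\ll K^{-14}JE.
\end{equation}

\subsection{Passage to the parabola}
For each marked point $i=(j,\xi_0)$, round $\lambda$ and $\lambda/b_j(\xi_0)$
down to multiples $\bar\lambda$ and $\bar\tau$ of $\rho$. This divides the
marked points into $O(K^{80})$ classes $\mathcal C$. For each class define
$F_{\mathcal C}$ and $\mu_{\mathcal C}$ by \eqref{Fdef} and \eqref{mudef}, with
\[
 w(u)=w_0(u/\bar\lambda),\qquad T=\bar\tau\delta^2H\asymp K^{-20}H^{1/2}.
\]
Then $K^{42}\leq T\leq K^{2/\varepsilon}$.

Let $i\in\mathcal C$, $\omega\in\Omega$, and $(u,v)=\omega\Phi_i(\xi,\zeta)$.
Lemma~\ref{frame} applies if $|u|\leq2$ and $|z|\leq K^7$, and also if
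$h\ll\delta$ and $|z_j|\leq L$. Since $H\delta^4=\rho$, it gives
\begin{equation}\label{match}
 u/\bar\lambda=h/\delta+O(\rho),\qquad z=(1+O(\rho))z_j+O(\rho).
\end{equation}
By \eqref{profile}, the profile is negligible near $\pm L$ and has derivative
$O(K^8)$. Hence $F_{\mathcal C}(\omega\Phi_i\Lambda_0)$ differs from
\[
 \sum_{(\xi,\zeta)\in\Lambda_0,\ |z_j|\leq L}w_0(h/\delta)\psi(z_j)
\]
by at most $O(K^{-25})$ times the number of points of $\Lambda_0$ with
$h\ll\delta$ and $|z_j|\leq2L$. Integrate with respect to $\delta^{-1}\pi$, and
count these points by the induction hypothesis. We obtain
\begin{equation}\label{transfer}
 \Sigma(\psi)=\sum_{\mathcal C}\Sigma_{\mathcal C}+O(K^{-19}JE),\qquad
 \Sigma_{\mathcal C}=\frac1\delta\int_{i\in\mathcal C}
 F_{\mathcal C}(\omega\Phi_i\Lambda_0)\,d\pi.
\end{equation}

\subsection{The weight and the moment}
Fix a class. In the integrals below, $F_{\mathcal C}$ and $\mu_{\mathcal C}$
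are evaluated at $\omega\Phi_i\Lambda_0$. By \eqref{match} and
Lemma~\ref{frame}, a pair counted by $\mu_{\mathcal C}$ comes from two points
of $\Lambda_0$ which both have $h\ll\delta$ and $|z_j|\leq2K^7$, and which
satisfy $|\xi-\xi'|\ll K^{22}H^{-1/2}$. For given $j$, each such pair occurs
for a set of $\xi_0$ of measure $O(\delta)$.

By \eqref{thin}, $E/X\leq K\kappa^{1/3}\leq K$. So each vertical line contains
$O(K^8)$ points with $|z_j|\leq2K^7$. The induction hypothesis then bounds the
number of pairs with $\xi=\xi'$, summed over $j$, by $O(K^{15}JE)$. The other
pairs are covered by Lemma~\ref{pairlemma}, in the coordinates $x=X\xi$ and
$y=XS\zeta$, with $D=K^{45}E/X$. Indeed $\ell=K^{45/2}XH^{-1/2}$. Moreover
\[
 D\leq K^{46}\leq XS,\qquad D/S\leq K^{46}(XS^2)^{-1/3}\leq K^{46},\qquad
 D\ell\leq K^{69}.
\]
Each curve thus has $O(K^CE)$ such pairs. It follows that
\begin{equation}\label{weight}
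 \int_{i\in\mathcal C}\mu_{\mathcal C}\,d\pi\ll K^C\delta JE.
\end{equation}

Now take $A_1=A\delta^3$. Then $A_1/T\asymp E\delta$, and \eqref{thin} gives
\[
 A_1T^{-3/2}\ll K^{3/2},\qquad X\delta^3\leq KS^{-1/2},\qquad
 XS\delta^4\leq K.
\]
Proposition~\ref{twelfth} bounds the integral of
$|F_{\mathcal C}|^{12}/\mu_{\mathcal C}^5$ over $\cX(A_1)$ by
$O(K^CE\delta)$. Lemma~\ref{overlap} therefore yields
\begin{equation}\label{samples}
 \int_{i\in\mathcal C}\frac{|F_{\mathcal C}|^{12}}{\mu_{\mathcal C}^5}\,d\pi
 \ll K^C\sigma^{3/2}(1+J\delta^2)H^{-1}\delta^{-9}.
\end{equation}

Apply H\"older's inequality with exponents $12$, $12/5$, and $2$, using
\eqref{samples}, \eqref{weight}, and the mass $O(J)$ of $\pi$. We get
\[
 |\Sigma_{\mathcal C}|^{12}\ll K^C\delta^{-12}\cdot
 \sigma^{3/2}(1+J\delta^2)H^{-1}\delta^{-9}\cdot(\delta JE)^5\cdot J^6.
\]
Since $\delta^{-4}=K^{40}H$ and $H=A/E$, this says that
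\[
 \Bigl|\frac{\Sigma_{\mathcal C}}{JE}\Bigr|^{12}
 \ll K^C\sigma^{3/2}\Bigl(\frac{A^3}{JE^{10}}+\frac{A^{5/2}}{E^{19/2}}\Bigr)
 \ll K^CX^{-9\eta}.
\]
The last step uses $E\geq X^\eta E_*$ and \eqref{Estar}. As $C$ is absolute, we
can choose $\varepsilon$ so small in terms of $\eta$ that
$\Sigma_{\mathcal C}\ll K^{-94}JE$. Summing over the classes in
\eqref{transfer} proves \eqref{goal2}. This completes the induction, and
Theorem~\ref{count} follows with $c=\varepsilon$.\qed

\section{Pair correlation from lattice points}\label{deduction}
We now prove Theorem~\ref{main}. We may assume that $\alpha>0$ and that $N$ is
large. Implied constants may depend on $\alpha$ and $\theta$, and are locally
uniform in $s>0$.

\subsection{The curves and the main term}
The number $NR_N(s)/2$ counts the integer triples $(x,y,j)$ with
\[
 1\leq x<y\leq N,\qquad|\alpha y^\theta-\alpha x^\theta-j|\leq s/N.
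\]
Since $y^\theta-x^\theta\geq\theta N^{\theta-1}$, we have
$1\leq j\ll N^\theta$. Conversely, $j\geq1$ forces $x<y$. Put
\[
 g_j(x)=(x^\theta+j/\alpha)^{1/\theta},\qquad
 \Delta_j(x)=\frac{g_j(x)^{1-\theta}}{\alpha\theta N}.
\]
By the mean value theorem, the set of admissible $y$ lies between two intervals
of the form $|y-g_j(x)|\leq s(1+O(1/N))\Delta_j(x)$. Since $g_j'\geq1$,
replacing the condition $y\leq N$ by $g_j(x)\leq N$ affects $O(1)$ triples for
each $j$. It therefore suffices to prove
\begin{equation}\label{triples}
 \#\{(x,y,j):x,j\geq1,\ g_j(x)\leq N,\ |y-g_j(x)|\leq s\Delta_j(x)\}
 =sN+O(N^{1-c}).
\end{equation}

The substitution $y=g_j(x)$ evaluates the total area of these strips:
\begin{equation}\label{area}
\begin{split}
 2s\sum_{j\geq1}\int_{x>0,\ g_j(x)\leq N}\Delta_j(x)\,dx
 &=\frac{2s}{\alpha\theta N}\int_0^N\sum_{1\leq j\leq\alpha y^\theta}
 (y^\theta-j/\alpha)^{1/\theta-1}\,dy\\
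 &=\frac{2s}N\int_0^N\bigl(y+O(y^{1-\theta})\bigr)\,dy
 =sN+O(N^{1-\theta}).
\end{split}
\end{equation}
The range $x<N^{1/2}$ contributes $O(N^{1/2+\theta})$ both to the count and to
the area. Divide the remaining range into $O(\log^2N)$ blocks
\[
 X\leq x<2X,\qquad J\leq j<2J,
\]
where $N^{1/2}\leq X\leq N$ and $J\ll N^\theta$ is a power of two.

\subsection{Verification of the hypotheses}
On one block put
\[
 t=JX^{-\theta},\qquad Y=X(1+t)^{1/\theta},\qquad S=t(1+t)^{1/\theta-2}.
\]
Then $Y\ll N\leq X^2$ and $X^{-\theta}\leq S\leq(Y/X)^{1-\theta}$. In
particular $X^{-1/2}\leq S\leq X$. Define
\[
 G_j(\xi)=\frac{X\xi-g_j(X\xi)}{XS},\qquad
 b_j(\xi)=\Bigl(\frac{g_j(X\xi)}Y\Bigr)^{1-\theta},\qquad
 E=\frac{sXY^{1-\theta}}{\alpha\theta N},
\]
and let $I_j=\{\xi\in[1,2):g_j(X\xi)\leq N\}$. We have $E\leq X$ and $JE\ll N$.
The map $(x,y)\mapsto(x/X,(x-y)/(XS))$ sends $\Z^2$ onto $\Lambda_0$. After
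relabelling $j$, the block contributes $\cN(\bI,E)$ to \eqref{triples} and
$2EB(\bI)$ to \eqref{area}.

For $x\in[X/2,3X]$, put $\tau=j/(\alpha x^\theta)$, so that $\tau\asymp t$.
Then
\[
 g_j=x(1+\tau)^{1/\theta},\qquad g_j'=(1+\tau)^{1/\theta-1},\qquad
 g_j''=-\frac{1-\theta}x\,\tau(1+\tau)^{1/\theta-2}.
\]
Thus $g_j\asymp Y$, $g_j'-1\asymp S$, and $-g_j''\asymp S/X$. Each further
differentiation of a product of powers of $x$, $\tau$, and $1+\tau$ contributes
a factor $O(1/X)$. This proves \eqref{H1}.

If $g_j'(x)=g_{j'}'(x')$, the two values of $\tau$ agree. Hence
$g_j''(x)/g_{j'}''(x')=x'/x=(j'/j)^{1/\theta}$, which proves \eqref{H2}.

\subsection{The error term}
We claim that every block satisfies
\begin{equation}\label{final}
 JE_*\ll N^{3/5+9\theta/10}+N^{10/19+\theta}.
\end{equation}
If $t\leq1$, then $S\asymp t$, $\sigma\asymp1/t$, and $J=tX^\theta$. So
\[
 JE_*\ll t^{31/30}X^{3/5+9\theta/10}+t^{125/114}X^{10/19+\theta}
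 +t^{1/2}X^{1/2+\theta},
\]
which gives \eqref{final}. If $t>1$, then $1\leq S\leq Y/X$ and
$\sigma^{1/6}\leq S^{5/19}$. Hence $E_*\ll Y^{3/5}J^{-1/10}+Y^{10/19}$. Since
$J\leq Y^\theta$, this gives \eqref{final} again.

For $\theta<4/9$ both exponents in \eqref{final} are less than one. Choose
$\eta>0$ so that they remain less than one after adding $\eta$.
Theorem~\ref{count} then gives $\cN(\bI,E)=2EB(\bI)+O(N^{1-c'})$ on every
block, for some $c'=c'(\theta)>0$. Summing over the blocks and using
\eqref{area} proves \eqref{triples}, and with it Theorem~\ref{main}.\qed

\begin{remark}
The limit $4/9$ comes from the term $A^{3/10}J^{-1/10}$ in \eqref{Estar}, on
the block with $X\asymp N$ and $J\asymp N^\theta$. We make no claim for
$\theta\geq4/9$. Higher correlations lead to curves in three or more
dimensions, which Theorem~\ref{count} does not cover.
\end{remark}

\end{document}
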